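\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Cx}{\mathbb{C}^{\times}}

\begin{document}

\title{limit theorems for products of arbitrary free random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the convergence in $*$-distribution of products of free random variables in an infinitesimal triangular array. The variables need not be positive, unitary or bounded, and no moments are assumed. For normal variables the criterion applies to every array. For nonnormal variables it applies to identically distributed rows and to rows multiplied in random order, and a functional version applies to every array. We also classify the infinitely divisible laws, prove a Lindeberg--Feller theorem for free multiplicative Brownian motion, and show that Hin\v{c}in's theorem fails for nonnormal variables.
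\end{abstract}

\maketitle

\section{Introduction}

Let $x$ and $y$ be $*$-free injective operators affiliated with a tracial von Neumann algebra. The $*$-distribution, or \emph{law}, of $xy$ depends only on the laws $\mu$ and $\nu$ of the factors, and we denote it by $\mu\boxtimes\nu$. The operation $\boxtimes$ is associative but not commutative. An array of laws $\{\mu_{nk}:n\geq1,\ 1\leq k\leq k_n\}$ is \emph{infinitesimal} if the corresponding operators $x_{nk}$ satisfy
\[
\lim_{n\to\infty}\max_{1\leq k\leq k_n}\tau\bigl(1_{[\varepsilon,\infty)}(|x_{nk}-1|)\bigr)=0,\qquad\varepsilon>0.
\]
Given also $\lambda_n\in\Cx=\mathbb{C}\setminus\{0\}$, the central limit problem asks when the laws
\begin{equation}\label{eq:nun}
\nu_n=\mu_{n1}\boxtimes\mu_{n2}\boxtimes\cdots\boxtimes\mu_{nk_n}\boxtimes\delta_{\lambda_n}
\end{equation}
converge, and what their limits are.

Two parts of this problem are understood, because the $S$-transform reduces them to one complex variable. One concerns unitary factors, and the other concerns the distribution of the modulus of the product. The relevant infinitely divisible measures on $\mathbb{T}$ and $\mathbb{R}_+=(0,+\infty)$ were found by Bercovici and Voiculescu \cite{BV92,BV93}. Bercovici and Pata \cite{BP} treated identically distributed rows on $\mathbb{R}_+$, and Bercovici and Wang \cite{BW} found convergence criteria for all infinitesimal arrays on $\mathbb{R}_+$ and on $\mathbb{T}$; see also Chistyakov and G\"otze \cite{CG}. In both settings the limits are infinitely divisible \cite{BB}. Later work includes matrix models for the unitary limits \cite{Ceb} and rates of convergence for the modulus \cite{BGT}.

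Much less is known about the product itself, which is usually nonnormal even when the factors are positive. The basic limit is Biane's free multiplicative Brownian motion \cite{Bia}, which is approximated by random walks with bi-invariant steps in \cite{DHH}. When all moments exist, one can compute with the boxed convolution of Nica and Speicher \cite{NS96} and its logarithm \cite{MN,FM}. These formal series are not available for general operators.

In this paper we treat the law of the product without assumptions on moments. To a row we attach a number $b_n\in\Cx$ and a conditionally positive functional $L_n$, which takes the place of the L\'evy measure. We prove that $\nu_n$ has a limit that is not $R$-diagonal if and only if $b_n$ converges in $\Cx$ and $L_n$ converges. This holds for every array of normal operators, that is, of probability measures on $\Cx$ (Theorem \ref{thm:normal}). In that case $L_n$ amounts to a measure on the Riemann sphere and one complex number, and the two criteria of \cite{BW} appear along the half-line and along the circle. It also holds for arbitrary operators if the rows are identically distributed or are multiplied in random order (Theorem \ref{thm:main}). Convergence to $R$-diagonal laws is characterized for every array (Theorem \ref{thm:Rdiag}), and so is the convergence of all partial products (Theorem \ref{thm:functional}). These results give free counterparts of the theorems of Hunt \cite{Hunt} and Feinsilver \cite{Fein} on Lie groups. Some hypothesis on the order is needed in Theorem \ref{thm:main}, because a limit in a prescribed order may fail to be infinitely divisible (Proposition \ref{prop:example}).

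Our method replaces an operator by a bounded $2\times2$ scattering matrix depending on a parameter. Products of operators become star products in the sense of Redheffer \cite{Red}. The $S$-transform supplies the scaling for which the reflection coefficients have trace zero; centering resolvents in this way is an idea of Haagerup \cite{Haa}. The main new point is that, after this scaling, suitable finite families of traces are closed under $\boxtimes$, with an analytic and triangular multiplication law. They serve as characteristic functions.

Section 2 constructs these functions, and Section 3 introduces generators and their exponentials. Normal arrays and the central limit theorem are discussed in Section 4, and general arrays in Section 5.

\section{Preliminaries}

Operators are affiliated with a von Neumann algebra carrying a faithful normal tracial state $\tau$. They form a $*$-algebra in which the injective operators are invertible. Free always means $*$-free, and we use free cumulants as in \cite{NS}. For $\theta\in(0,1)$ put $c_\theta=\sqrt{\theta(1-\theta)}$ and define bounded operators
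\[
r_\theta(x)=c_\theta\frac{1-x^*x}{1-\theta+\theta x^*x},\qquad l_\theta(x)=-r_\theta(x^*),\qquad d_\theta(x)=x(1-\theta+\theta x^*x)^{-1}.
\]
The subscript is omitted when $\theta=1/2$. The matrix
\[
V=\begin{bmatrix}r&d^*\\ d&l\end{bmatrix}
\]
is then the selfadjoint unitary $2P-1$, where $P$ projects onto the graph of $x$. Let $\cA$ be the universal unital $*$-algebra with generators $r=r^*$, $l=l^*$, $d$ and relation $V^2=1$, that is,
\begin{equation}\label{eq:rel}
r^2+d^*d=1,\qquad l^2+dd^*=1,\qquad dr+ld=0.
\end{equation}
The \emph{law} of $x$ is the functional $a\mapsto\tau(a(x))$ on $\cA$. Since $x=d(1+r)^{-1}$, it determines $x$ up to a trace preserving isomorphism of the generated von Neumann algebra. We write $\cM$ for the set of laws of injective operators, with the topology of pointwise convergence. For normal operators $(r,d)$ is the stereographic projection, so we recover the probability measures on $\Cx$ with their weak topology. For uniformly bounded operators we recover the convergence of $*$-moments.

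The following identities are checked by functional calculus:
\begin{gather}
r_\theta=\frac{2c_\theta r}{1+(1-2\theta)r},\quad l_\theta=\frac{2c_\theta l}{1-(1-2\theta)l},\quad d_\theta=d\,(1+(1-2\theta)r)^{-1},\label{eq:theta}\\
d_\theta^*d_\theta=1-(1-2\theta)c_\theta^{-1}r_\theta-r_\theta^2.\label{eq:dd}
\end{gather}
If the argument is $e^{u/2}x$, with $u$ real, then
\begin{equation}\label{eq:der}
\partial_ur_\theta=-c_\theta d_\theta^*d_\theta,\qquad\partial_ul_\theta=c_\theta d_\theta d_\theta^*,\qquad\partial_ud_\theta=d_\theta\bigl(\tfrac12-\theta+c_\theta r_\theta\bigr).
\end{equation}

For injective $x$ there is a unique $s=s_x(\theta)>0$ such that $\tau(r_\theta(\sqrt s\,x))=0$, or equivalently
\begin{equation}\label{eq:s}
\tau\bigl((1-\theta+\theta s\,x^*x)^{-1}\bigr)=1.
\end{equation}
This number is the value at $-\theta$ of the $S$-transform of $x^*x$. It is continuous and nondecreasing in $\theta$, because $c_\theta^{-1}r_\theta(\sqrt s\,x)$ is nondecreasing in $\theta$ and decreasing in $s$. The \emph{letters} of $x$ at $\theta$ are the values $\hat r_\theta,\hat l_\theta,\hat d_\theta,\hat d_\theta^*$ of $r_\theta,l_\theta,d_\theta,d_\theta^*$ at $\sqrt{s_x(\theta)}\,x$. Set
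\[
m_x(\theta)=\tau(\hat d_\theta).
\]
For unitary $x$ this is the first moment. We have $\tau(\hat r_\theta)=\tau(\hat l_\theta)=0$, and \eqref{eq:dd} gives
\begin{equation}\label{eq:norms}
\|\hat l_\theta\|_2=\|\hat r_\theta\|_2<1,\qquad\|\hat r_\theta\|_2^2+\|\hat d_\theta-m_x(\theta)\|_2^2=1-|m_x(\theta)|^2.
\end{equation}
In particular $|m_x(\theta)|<1$ unless $x$ is a scalar.

A \emph{word} is a product of letters, each with its own parameter. Given $\Theta=(\theta_1,\dots,\theta_p)$, let $T_\Theta(x)$ be the finite vector whose coordinates are the numbers $\log s_x(\theta_a)$ and the numbers $\tau(W(x))-W(1)$. Here $W$ runs over the words with parameters $\theta_{a_1},\dots,\theta_{a_j}$, where $a_1<\dots<a_j$. We use the maximum norm for these vectors, and we attach $s$, $m$ and $T_\Theta$ to laws as well as to operators.

\begin{lem}\label{lem:cont}
A subset of $\cM$ on which $\log s(\theta)$ is bounded for each $\theta$ is relatively compact. A sequence $\mu_n$ converges in $\cM$ if and only if $T_\Theta(\mu_n)$ converges for every $\Theta$. The maps $T_\Theta$ are continuous and separate laws.
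\end{lem}

\begin{proof}
Take a sequence in the given set which converges pointwise on $\cA$. The distributions of $x^*x$ converge on $[0,+\infty]$ to a measure $\rho$, and \eqref{eq:s} gives $\rho(\{0\})\leq1-\theta$ and $\rho(\{+\infty\})\leq\theta$ for all $\theta$. Thus the GNS construction realizes the limit by a selfadjoint unitary $V$ such that $\tau(r+l)=0$ and $\pm1$ are not eigenvalues of $r$. Put $x=d(1+r)^{-1}$, an injective operator. The projection $(1+V)/2$ dominates the graph projection of $x$ and has the same trace, so $V=V(x)$. This proves the first assertion.

The function $s(\theta)$ is continuous on $\cM$ by \eqref{eq:s} and strict monotonicity. The operators $r_\theta(cx)$, $l_\theta(cx)$, $d_\theta(cx)$ are uniform limits of polynomials in the entries of $V(x)$, and they are norm continuous in $c>0$, uniformly in $x$. Hence $T_\Theta$ is continuous. The vectors with $\Theta=(1/2,\dots,1/2)$ determine $s_x(1/2)$ and the law of $\sqrt{s_x(1/2)}\,x$, hence the law of $x$. The convergence criterion follows from these facts.
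\end{proof}

We will use a result of Haagerup and Larsen \cite[Proposition 4.1]{HL}: if $a$ and $b$ are bounded and free, and $\tau(a)=\tau(b)=0$, then the spectral radius of $ab$ equals $\|a\|_2\|b\|_2$.

\begin{prop}\label{prop:mult}
If $x$ and $y$ are free and injective, then $s_{xy}=s_xs_y$ and $m_{xy}=m_xm_y$. For each $\Theta$ there is a function $F_\Theta$ such that
\[
T_\Theta(xy)=F_\Theta(T_\Theta(x),T_\Theta(y)).
\]
It is analytic on the open set where all the products of coordinates
\[
\omega_{ab}=\tau(\hat r_{\theta_a}(x)\hat r_{\theta_b}(x))\,\tau(\hat l_{\theta_a}(y)\hat l_{\theta_b}(y)),\qquad a<b,
\]
have modulus less than one. In particular, $\boxtimes$ is continuous on $\cM\times\cM$.
\end{prop}

\begin{proof}
Fix $\theta$, rescale $x$ and $y$ so that $s_x(\theta)=s_y(\theta)=1$, and write $r_x,l_y$, and so on, for their letters. With $h=x^*x$ and $k=yy^*$ we have
\[
(1-\theta+\theta k)(1-l_yr_x)(1-\theta+\theta h)=1-\theta+\theta kh.
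\]
Therefore $d_x(1-l_yr_x)^{-1}d_y=x(1-\theta+\theta kh)^{-1}y=d_\theta(xy)$. Likewise
\begin{align*}
d_y^*r_x(1-l_yr_x)^{-1}d_y&=c_\theta(1-\theta+\theta y^*y)^{-1}y^*(1-h)y\,(1-\theta+\theta y^*hy)^{-1}\\
&=r_\theta(xy)-r_\theta(y).
\end{align*}
By \eqref{eq:norms}, the spectral radius of $l_yr_x$ is less than one. Applying the same identities to $y^*x^*$, we obtain the norm convergent expansions
\begin{equation}\label{eq:strings}
\begin{aligned}
r_\theta(xy)&=r_y+\sum_{n\geq0}d_y^*r_x(l_yr_x)^nd_y,&\quad d_\theta(xy)&=\sum_{n\geq0}d_x(l_yr_x)^nd_y,\\
l_\theta(xy)&=l_x+\sum_{n\geq0}d_xl_y(r_xl_y)^nd_x^*,&\quad d_\theta(xy)^*&=\sum_{n\geq0}d_y^*(r_xl_y)^nd_x^*.
\end{aligned}
\end{equation}
Call the terms on the right \emph{strings}. A string alternates between letters of $x$ and letters of $y$. Each of its interior letters is $r_x$ or $l_y$, and so has trace zero.

Consider a product of $p$ strings, formed at $\theta_1,\dots,\theta_p$. Its trace is a sum of products of free cumulants over noncrossing partitions. We only need the \emph{admissible} partitions, in which no block mixes $x$ with $y$ and no letter $r$ or $l$ is a singleton.

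We claim that a block of an admissible partition meets each string at most once. Otherwise choose positions $i<j$ in the same block and the same string, with $j-i$ minimal. By alternation, $i+1<j$ and $i+1$ is not in that block. The block of $i+1$ lies strictly between $i$ and $j$, so it is a singleton by minimality. This is impossible for an interior letter, and the claim follows.

For $p=1$ all blocks are singletons. Thus $\tau(r_\theta(xy))=0$ and $\tau(d_\theta(xy))=\tau(d_x)\tau(d_y)$, which proves that $s$ and $m$ are multiplicative. It also shows that \eqref{eq:strings} expands the letters of $xy$.

For general $p$, the claim shows that the cumulant of each block is a fixed polynomial in $T_\Theta(x)$ or in $T_\Theta(y)$; in these polynomials we set the traces of $\hat r$ and $\hat l$ equal to zero. Summing over strings and admissible partitions defines $F_\Theta$ as a series of polynomials. It remains to prove convergence.

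Two blocks which meet the same three strings cross, so at most $\binom p3$ blocks have three or more elements. There are at most $2p$ singletons. If two pairs join the same two strings, then every position enclosed between them is interior and belongs to another such pair. Hence the pairs joining strings $a$ and $b$ form a single ladder $\{i,j\},\{i+1,j-1\},\dots$, whose rungs alternate between $x$ and $y$. Two consecutive rungs made of interior letters contribute the factor $\omega_{ab}$. It follows that the number of terms of total length $N$ is at most polynomial in $N$. Each of them is a product of a bounded number of cumulants and of at least $N/4-C$ factors $\omega_{ab}$, where $C$ depends only on $p$. The series therefore converges locally uniformly where all $|\omega_{ab}|<1$. By \eqref{eq:norms}, this condition holds for any two laws.
\end{proof}

\begin{lem}\label{lem:euler}
Fix $K>0$ and $\Theta$, and write $T=T_\Theta$. There is a constant $M$ with the following property. If $\mu_k,\mu_k'\in\cM$ satisfy $|T(\mu_k)|,|T(\mu_k')|\leq1/2$ and $\sum|T(\mu_k)|,\sum|T(\mu_k')|\leq K$, then
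\begin{align}
|T(\mu_1\boxtimes\cdots\boxtimes\mu_N)-T(\mu_1'\boxtimes\cdots\boxtimes\mu_N')|&\leq M\sum_k|T(\mu_k)-T(\mu_k')|,\label{eq:lip}\\
\Bigl|T(\mu_1\boxtimes\cdots\boxtimes\mu_N)-\sum_kT(\mu_k)\Bigr|&\leq M\Bigl(\sum_k|T(\mu_k)|\Bigr)^2.\label{eq:quad}
\end{align}
\end{lem}

\begin{proof}
The coordinates $\log s(\theta_a)$ are additive and do not enter the other components of $F=F_\Theta$, so we discard them. All vectors $T(\mu)$ then lie in a compact convex set $U$ on which the coordinates $\tau(\hat r_{\theta_a}\hat r_{\theta_b})$ have modulus at most one. The function $F$ is analytic near $U\times\{|w|\leq1/2\}$, and $F(u,0)=u$, $F(0,w)=w$ when $u,w$ come from laws. For such vectors, with $|w|,|w'|\leq1/2$, we deduce
\begin{gather*}
|F(u,w)-F(u',w)-(u-u')|\leq C|u-u'||w|,\\
|F(u,w)-F(u,w')|\leq C|w-w'|.
\end{gather*}
Induction gives \eqref{eq:lip} with the constant $Ce^{CK}$. Taking $\mu_k'=\delta_1$ bounds all partial products by a multiple of $\sum|T(\mu_k)|$. The first inequality with $u'=0$ then gives \eqref{eq:quad}.
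\end{proof}

We next describe the triangular structure of the multiplication law. Give the letters $\hat r,\hat d^*,\hat d,\hat l$ their positions in the matrix $V$ as indices, namely $(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$. A word with indices $(i_1,j_1),\dots,(i_p,j_p)$ is \emph{reduced} if $j_a\neq i_{a+1}$ for all $a$, where $i_{p+1}=i_1$. Two laws \emph{agree to order $p$} if they have the same function $s$ and give the same trace to all words of length at most $p$. Agreement to order one means equality of $s$ and of $m$.

\begin{lem}\label{lem:reduce}
Let $p\geq2$. Two laws which agree to order $p-1$ give the same trace to each word of length $p$ that is not reduced.
\end{lem}

\begin{proof}
Put $t=\theta s_x(\theta)/(1-\theta)$, a strictly increasing function of $\theta$. The letters $\hat r_\theta$ and $\hat l_\theta$ are nonconstant affine functions of $(1+tx^*x)^{-1}$ and $(1+txx^*)^{-1}$, and $\hat d_\theta$ is a multiple of $x(1+tx^*x)^{-1}$. Let $\theta\neq\theta'$. By partial fractions, the product of letters with indices $(i,j)$ and $(j,k)$, taken at $\theta$ and $\theta'$, is a linear combination of $1$ and the letters with indices $(i,k)$ at $\theta$ and $\theta'$. The coefficients depend only on $\theta,\theta'$ and $s$. Together with traciality this proves the lemma for distinct parameters. The general case follows by continuity in the parameters.
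\end{proof}

\begin{lem}\label{lem:unique}
Let $\mu,\mu',\nu,\nu'\in\cM$, and assume that $m_\mu$ has no zeros.
\begin{enumerate}
\item If $\mu\boxtimes\nu=\mu\boxtimes\nu'$, then $\nu=\nu'$.
\item If $\mu\boxtimes\mu=\mu'\boxtimes\mu'$ and $m_\mu=m_{\mu'}$, then $\mu=\mu'$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $x,x'$ agree to order $p-1\geq1$, and that $y,y'$ do as well. Let $W$ be a reduced word of length $p$, with indices $(i_a,j_a)$ and parameters $\theta_a$. We show that, for free factors,
\begin{equation}\label{eq:top}
\tau W(xy)-\tau W(x'y')=A_y\,[\tau W(x)-\tau W(x')]+B_x\,[\tau W(y)-\tau W(y')],
\end{equation}
where
\[
A_y=\prod_a\overline{m_y(\theta_a)}^{\,1-i_a}m_y(\theta_a)^{1-j_a},\qquad B_x=\prod_am_x(\theta_a)^{i_a}\,\overline{m_x(\theta_a)}^{\,j_a}.
\]
Expand both traces on the left over admissible partitions. By Lemma \ref{lem:reduce}, the terms cancel unless some block has $p$ letters forming a reduced word. Suppose that this block consists of letters of $x$, with indices $(i_a',j_a')$.

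Inspect \eqref{eq:strings}. A letter of $x$ has left index $1$ only if it is the first letter of its string, and then $i_a=1$. It has right index $1$ only if it is the last letter, and then $j_a=1$. Thus $i_a'\leq i_a$ and $j_a'\leq j_a$. Both words are reduced, so equality holds throughout. For each $a$, either $j_a=1$ or $i_{a+1}=1$. Hence the positions between two cyclically consecutive letters of the block lie in a single string, and so they are singletons. This forces the strings to be $d_y^*r_xd_y$, $d_y^*d_x^*$, $d_xd_y$ or $l_x$, according to the letter of $W$.

There is thus exactly one such term. It equals $A_y$ times the cumulant of the letters of $W(x)$. The difference of these cumulants for $x$ and $x'$ is $\tau W(x)-\tau W(x')$, since the lower cumulants agree. A block of letters of $y$ is treated symmetrically, and \eqref{eq:top} follows.

In both (1) and (2), the laws in question agree to order one by multiplicativity. In (1) the relevant coefficient in \eqref{eq:top} is $B_x\neq0$. In (2) it is $A_x+B_x$, which is nonzero because $A_x$ and $B_x$ are nonzero and have the same argument. Induction on $p$ and Lemma \ref{lem:reduce} give agreement to all orders.
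\end{proof}

An operator $x$ is \emph{$R$-diagonal} if $ux$ has the same law as $x$, where $u$ is a Haar unitary free from $x$; see \cite{NS,HS}.

\begin{lem}\label{lem:Rdiag}
An $R$-diagonal law has $m\equiv0$ and is determined by the distribution of $x^*x$. If $m_\mu\equiv m_\nu\equiv0$, then $\mu\boxtimes\nu$ is $R$-diagonal.
\end{lem}

\begin{proof}
Let $x,y$ be free with $m_x\equiv m_y\equiv0$. All their letters have trace zero. In the expansion of a reduced word for $xy$, consecutive strings meet in letters of different operators. Hence all reduced words for $xy$ have trace zero. By Lemma \ref{lem:reduce} and induction, a law with this property is determined by $s$. This applies equally to $(ux)y$, which has the same function $s$, so $xy$ is $R$-diagonal. Finally, if $x$ is $R$-diagonal, then $m_x=m_um_x\equiv0$, and the preceding argument applies to the product $ux$.
\end{proof}

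\section{Generators and Their Exponentials}

Call $\mu\in\cM$ \emph{centered} if $s_\mu(1/2)=1$ and $m_\mu(1/2)>0$. Whenever $m_\mu(1/2)\neq0$ there is a unique decomposition $\mu=\delta_{b(\mu)}\boxtimes\mu^\circ$ with $\mu^\circ$ centered, namely
\[
b(\mu)=s_\mu(1/2)^{-1/2}\,\frac{m_\mu(1/2)}{|m_\mu(1/2)|}.
\]
The function $b$ is continuous and multiplicative, and products of centered laws are centered. We put $v(\mu)=1-|m_\mu(1/2)|$.

The law $\delta_1$ is a character of $\cA$. Its kernel $I$ is spanned by the nonempty \emph{monomials} in $r,l,d-1,d^*-1$. A \emph{generator} is a hermitian tracial linear functional $L$ on $\cA$ such that
\[
L(1)=L(r)=L(l)=0,\qquad L(d)\in\mathbb{R},\qquad L(a^*a)\geq0\quad(a\in I).
\]
This is a normalized conditionally positive functional in the sense of Sch\"urmann \cite{Sch}. The generators form a cone $\cL$, which we endow with pointwise convergence. Set $\|L\|=L(1-d)$. If $\mu$ is centered, then $\mu-\delta_1\in\cL$ and $\|\mu-\delta_1\|=v(\mu)$. By \eqref{eq:rel},
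\[
2\|L\|=L(r^2+(d-1)^*(d-1))=L(l^2+(d-1)(d-1)^*),
\]
so $L$ is determined by its values on $I^2$. The relations also show that $r,l,d,d^*$ act as contractions on $I$ for the inner product $L(b^*a)$. Consequently
\begin{equation}\label{eq:bound}
|L(w)|\leq2^{n(w)+1}\|L\|
\end{equation}
for every monomial $w$ containing $n(w)$ factors $d-1$ or $d^*-1$. In particular the sets $\{\|L\|\leq K\}$ are compact.

A \emph{test function} is a polynomial in $r_\theta,l_\theta,d_\theta,d_\theta^*$, for finitely many $\theta$, expanded by means of the geometric series in \eqref{eq:theta}. By \eqref{eq:bound}, a generator can be applied term by term to a test function $f$. The map $L\mapsto L(f)$ is continuous on $\cL$, and $|L(f)|\leq M_f\|L\|$.

\begin{lem}\label{lem:linear}
For each $\Theta$ there is a vector $f_\Theta$ of test functions such that
\[
T_\Theta(\mu)=(\mu-\delta_1)(f_\Theta)+O(v(\mu)^2)
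\]
for centered $\mu$ with $v(\mu)$ small. In particular,
\begin{align*}
\log s_\mu(\theta)&=(\mu-\delta_1)\bigl(2r(1+(1-2\theta)r)^{-1}\bigr)+O(v(\mu)^2),\\
m_\mu(\theta)-1&=(\mu-\delta_1)\bigl((d-1)(1+(1-2\theta)r)^{-1}\bigr)+O(v(\mu)^2).
\end{align*}
\end{lem}

\begin{proof}
Write $v=v(\mu)$ and $\varphi(u)=\tau(r_\theta(e^{u/2}x))$. By \eqref{eq:der}, we have $\varphi(0)=O(v)$ and $\varphi'(0)=-c_\theta+O(v)$, while $\varphi''$ is bounded. The zero of $\varphi$ is therefore $\log s_\mu(\theta)=\varphi(0)/c_\theta+O(v^2)$.

Now regard the trace of a word as a function of the logarithmic scalings $u_a$ of its letters. Its second derivatives are bounded. Its first derivatives at zero are traces of test functions, so they differ by $O(v)$ from their values for $x=1$. Substitute $u_a=\log s_\mu(\theta_a)$ in Taylor's formula. For the word $\hat d_\theta$ this yields the test function $d_\theta-1+(\frac12-\theta)r_\theta/c_\theta$, which is the one displayed.
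\end{proof}

\begin{lem}\label{lem:center}
Let $\mu_t\in\cM$ for small $t>0$. Suppose that $\mu_t(w)=O(t)$ for monomials of length one, and that $\mu_t(w)/t$ converges as $t\to0$ for all longer monomials. Then $b(\mu_t)=1+O(t)$, and $(\mu_t^\circ-\delta_1)/t$ converges to a generator which has the same limits as values on $I^2$.
\end{lem}

\begin{proof}
As in the preceding proof, $s_{\mu_t}(1/2)=1+O(t)$, and hence $m_{\mu_t}(1/2)=1+O(t)$. Thus centering changes each entry of $V$ by $O(t)$ in norm. The entries of $V-V(1)$ are $O(\sqrt t)$ in $L^2$. The trace of a monomial of length at least two therefore changes by $O(t^{3/2})$.
\end{proof}

\begin{lem}\label{lem:realize}
Every $L\in\cL$ is the limit, as $t\to0$, of $(\mu_t-\delta_1)/t$ for some centered laws $\mu_t$.
\end{lem}

\begin{proof}
We start from the Fock space construction of \cite{GSS}; see also \cite[Lecture 13]{NS}. Let $H$ be the Hilbert space obtained from $I$ and $L(b^*a)$. On the full Fock space over $H$, put
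\[
Y_t(a)=\sqrt t\,\ell(a)+\sqrt t\,\ell(a^*)^*+\Lambda(a)+tL(a),\qquad a\in I,
\]
where $\ell$ denotes creation and $\Lambda(a)$ is the gauge operator of left multiplication by $a$. The free cumulant of $Y_t(a_1),\dots,Y_t(a_n)$ is $tL(a_1\cdots a_n)$. These cumulants are cyclically invariant, so we may regard the $Y_t(a)$ as elements of a $\mathrm{II}_1$ factor. Their norms stay bounded as $t\to0$.

Let $J=V(1)$, and let $A_t$ be $J$ plus the matrix obtained by applying $Y_t$ to the entries of $V-J$. A polynomial without constant term in the entries of $A_t-J$ has trace $tL(a)+O(t^2)$, where $a\in I$ is the same polynomial in the entries of $V-J$. Since $V^2=1$, we get $\|A_t^2-1\|_2=O(t)$. The selfadjoint unitary $A_t'=\operatorname{sign}A_t$, with $\operatorname{sign}0=1$, thus satisfies $\|A_t'-A_t\|_2=O(t)$. Monomials in the entries of $A_t'-J$ have trace $O(t)$ in length one, and $tL(w)+O(t^{3/2})$ in greater length.

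For any selfadjoint unitary $A$ we have $(A-J)^3=3(A-J)-AJA+JAJ$. Hence $(A-J)^3$ and $4(A-J)$ have the same value under a tracial functional composed with the matrix trace. We apply this to $A_t'$ and to $V$. Since $L(r+l)=0$, it follows that $A_t'$ has trace $o(t)$. A perturbation of rank $o(t)$ turns it into a selfadjoint unitary $A_t''$ of trace zero.

The projection $(1+A_t'')/2$ is the range projection of an isometric column $(\alpha,\beta)^{\mathrm T}$. Invertible elements are norm dense in a finite von Neumann algebra, so we can perturb $\alpha$ and $\beta$ to invertible elements. We obtain $x_t=\beta\alpha^{-1}$ with $\|V(x_t)-A_t''\|\leq t^2$. Now apply Lemma \ref{lem:center}.
\end{proof}

A \emph{path} is a map $\mathbf L:[0,1]\to\cL$ with $\mathbf L(0)=0$, such that $\mathbf L(t)-\mathbf L(t')\in\cL$ for $t'<t$ and $\|\mathbf L(t)\|$ is continuous. A \emph{time scale} for an array is a family of nondecreasing integer valued functions $k_n(t)$, with $k_n(0)=0$ and $k_n(1)=k_n$. We then put
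\[
L_n(t)=\sum_{k\leq k_n(t)}(\mu_{nk}^\circ-\delta_1).
\]

\begin{prop}\label{prop:integral}
If $L_n(t)\to\mathbf L(t)$ for all $t$, where $\mathbf L$ is a path, then $\mu_{n1}^\circ\boxtimes\cdots\boxtimes\mu_{nk_n}^\circ$ converges to a centered law $E(\mathbf L)$ depending only on $\mathbf L$. With $L=\mathbf L(1)$, this law has
\begin{equation}\label{eq:LK}
\begin{aligned}
s(\theta)&=\exp L\bigl(2r(1+(1-2\theta)r)^{-1}\bigr),\\
m(\theta)&=\exp L\bigl((d-1)(1+(1-2\theta)r)^{-1}\bigr).
\end{aligned}
\end{equation}
For each $a\in\cA$ we have, uniformly in paths with $\|L\|$ small,
\begin{equation}\label{eq:small}
(E(\mathbf L)-\delta_1)(a)=L(a)+O(\|L\|^2).
\end{equation}
\end{prop}

\begin{proof}
Fix $\Theta$ and a small $\eta>0$. Partition $[0,1]$ so that the increments $\Delta_j$ of $\mathbf L$ satisfy $\|\Delta_j\|\leq\eta$. Let $\pi_{nj}$ be the product of the centered laws belonging to the $j$th interval. Lemma \ref{lem:linear} and \eqref{eq:quad} give
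\[
\limsup_{n\to\infty}|T_\Theta(\pi_{nj})-\Delta_j(f_\Theta)|\leq M\|\Delta_j\|^2.
\]
Take two rows of large index, from the same array or from two arrays with the same path. By \eqref{eq:lip}, the vectors $T_\Theta$ of their products differ by at most $M'\eta\|L\|+o(1)$, where $M'$ does not depend on $\eta$. Lemma \ref{lem:cont} now gives the existence of the limit and its independence of the array.

The displayed estimate, with one interval and $\Theta=(1/2,\dots,1/2)$, gives \eqref{eq:small}. The continuity of $\|\mathbf L(t)\|$ implies $\max_kv(\mu_{nk})\to0$. Hence \eqref{eq:LK} follows from Lemma \ref{lem:linear} and the multiplicativity of $s$ and $m$.
\end{proof}

By Lemma \ref{lem:realize}, each linear path $t\mapsto tL$ arises from an array. We denote the corresponding limit by $\exp_\boxtimes L$, and set
\[
\nu_\boxtimes^{b,L}=\delta_b\boxtimes\exp_\boxtimes L,\qquad b\in\Cx,\ L\in\cL.
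\]
Splitting the rows shows that $t\mapsto\exp_\boxtimes tL$ is a semigroup, so these laws are $\boxtimes$-infinitely divisible. By \eqref{eq:LK}, they are not $R$-diagonal. By \eqref{eq:small}, an arbitrary path arises from the array of exponentials of its increments:
\begin{equation}\label{eq:prodint}
E(\mathbf L)=\lim_{n\to\infty}\exp_\boxtimes\Delta_{n1}\boxtimes\cdots\boxtimes\exp_\boxtimes\Delta_{nn},\qquad\Delta_{nk}=\mathbf L\bigl(\tfrac kn\bigr)-\mathbf L\bigl(\tfrac{k-1}n\bigr).
\end{equation}

\begin{prop}\label{prop:inj}
The map $\exp_\boxtimes:\cL\to\cM$ is continuous and injective.
\end{prop}

\begin{proof}
If $L_n\to L$, apply Proposition \ref{prop:integral} to rows of $n$ copies of $\exp_\boxtimes(L_n/n)$, using \eqref{eq:small}. This proves continuity.

Suppose that $\exp_\boxtimes L=\exp_\boxtimes L'$. The two exponents for $m$ in \eqref{eq:LK} are continuous in $\theta$ and real at $\theta=1/2$, so they coincide. Thus $\exp_\boxtimes tL$ and $\exp_\boxtimes tL'$ have the same function $m$ for all $t$, and this function has no zeros. Lemma \ref{lem:unique}(2) shows successively that the two laws are equal for $t=1/2,1/4,\dots$. Then \eqref{eq:small} gives $L=L'$.
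\end{proof}

From now on we fix an infinitesimal array and constants $\lambda_n\in\Cx$, and define $\nu_n$ by \eqref{eq:nun}. Since $\mu_{nk}\to\delta_1$ uniformly in $k$, the centerings exist for large $n$, and $\max_kv(\mu_{nk})\to0$. Put
\[
b_n=\lambda_n\prod_{k=1}^{k_n}b(\mu_{nk}),\qquad L_n=\sum_{k=1}^{k_n}(\mu_{nk}^\circ-\delta_1),\qquad v_n=\|L_n\|=\sum_{k=1}^{k_n}v(\mu_{nk}).
\]
None of these depends on the order of the row. We have
\begin{equation}\label{eq:mn}
b(\nu_n)=b_n,\qquad|m_{\nu_n}(1/2)|=\prod_{k=1}^{k_n}(1-v(\mu_{nk}))=e^{-(1+o(1))v_n}.
\end{equation}

\begin{lem}\label{lem:scheme}
\begin{enumerate}
\item If $v_n$ is bounded, there are a time scale and a subsequence along which $L_n(t)$ converges to a path.
\item Suppose that $\nu_n^\circ\to\exp_\boxtimes L'$ along each subsequence on which $L_n$ converges to some $L'$. Then $\nu_n\to\nu_\boxtimes^{b,L}$ if and only if $b_n\to b$ and $L_n\to L$.
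\end{enumerate}
\end{lem}

\begin{proof}
For (1), assume that $v_n\to K$ and choose the time scale so that $\|L_n(t)\|\to tK$. By compactness, a subsequence converges at all rational $t$. By \eqref{eq:bound}, it converges at all $t$.

In (2), sufficiency is clear. If $\nu_n\to\nu_\boxtimes^{b,L}$, then \eqref{eq:mn} shows that $b_n\to b$ and that $v_n$ is bounded. Every cluster point $L'$ of $L_n$ satisfies $\exp_\boxtimes L'=\exp_\boxtimes L$, so $L'=L$.
\end{proof}

\section{Free Multiplicative Convolution on $\Cx$}

The product of free normal operators is rarely normal, and the order of the factors affects its law. We show that this effect disappears in the limit.

Divide $\cA$ by the ideal generated by the commutators and $r+l$. The quotient is the algebra of polynomial functions on the sphere $r^2+|d|^2=1$, which we identify with the Riemann sphere $\widehat{\mathbb C}$. Let $\cL_0$ be the closed cone of generators which factor through this quotient. It contains $\mu-\delta_1$ for every centered normal law $\mu$. We use the coordinates
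\[
\chi(z)=1-\Re d(z)=\frac{|z-1|^2}{1+|z|^2},\qquad\zeta(z)=-r(z)+i\Im d(z)=\frac{(z-1)(\bar z+1)}{1+|z|^2},
\]
which satisfy $|\zeta|^2=\chi(2-\chi)$. For $L\in\cL_0$, the functional $g\mapsto L(\chi g)$ is positive, because $2\chi=r^2+|d-1|^2$. It is therefore given by a finite measure $\sigma_L$ on $\widehat{\mathbb C}$.

\begin{lem}\label{lem:commute}
If $L,L'\in\cL_0$, then $\exp_\boxtimes L\boxtimes\exp_\boxtimes L'=\exp_\boxtimes(L+L')$. Consequently $E(\mathbf L)=\exp_\boxtimes\mathbf L(1)$ for every path with increments in $\cL_0$.
\end{lem}

\begin{proof}
We first observe that two measures on $\Cx$, each supported on two points, commute under $\boxtimes$. The corresponding normal operators $x,y$ are affine functions of two projections. The irreducible representations of the $C^*$-algebra they generate therefore have dimension at most two. In each representation $xy$ and $yx$ have the same trace and determinant. By normality they also have the same Hilbert--Schmidt norm. Their triangular forms show that they are unitarily equivalent, and hence $xy$ and $yx$ have the same law.

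For $z\in\Cx$, Lemma \ref{lem:center} applied to $(1-t)\delta_1+t\delta_z$ yields a generator $L_z$ which agrees on $I^2$ with evaluation at $z$. The laws $\exp_\boxtimes tL_z$ are limits of products of two-point measures, so they all commute. Let $L^1,\dots,L^p$ be positive multiples of such generators. Form a row by repeating $n$ times the list $\exp_\boxtimes(L^1/n),\dots,\exp_\boxtimes(L^p/n)$. By commutativity its product is $\exp_\boxtimes L^1\boxtimes\cdots\boxtimes\exp_\boxtimes L^p$, and by Proposition \ref{prop:integral} it tends to $\exp_\boxtimes\sum L^j$. By continuity, $\exp_\boxtimes$ is additive on the closed cone generated by the $L_z$.

It remains to show that this cone contains every $L\in\cL_0$. On the Hilbert space associated with $L$, polynomials act as commuting normal operators with joint spectrum in $\widehat{\mathbb C}$. The spectral measure $\sigma_a$ of a vector $a\in I$ satisfies $\chi\,d\sigma_a=|a|^2d\sigma_L$. Thus
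\[
L(|a|^2)=\sigma_a(\{1\})+\int_{z\neq1}\frac{|a|^2}{\chi}\,d\sigma_L.
\]
The integral is the value of a limit of positive combinations of the $L_z$. The first term is a positive quadratic form which vanishes on $I^2$ and is invariant under $a\mapsto\bar a$. It is therefore a sum of two terms $|\partial a(1)|^2$, where $\partial$ is a real directional derivative. Each of these comes from a limit of multiples of $L_z$ as $z\to1$. By polarization, this represents $L$ on $I^2$, as required. The last assertion of the lemma follows from \eqref{eq:prodint}.
\end{proof}

\begin{thm}\label{thm:normal}
Let $\{\mu_{nk}\}$ be an infinitesimal array of probability measures on $\Cx$, regarded as laws of normal operators. The following assertions are equivalent:
\begin{enumerate}
\item The sequence $\nu_n$ converges in $\cM$ to a law that is not $R$-diagonal.
\item The numbers $b_n$ converge to some $b\in\Cx$, the measures
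\[
d\sigma_n(z)=\sum_{k=1}^{k_n}\frac{|z-1|^2}{1+|z|^2}\,d\mu_{nk}^\circ(z)
\]
converge weakly on $\widehat{\mathbb C}$ to some $\sigma$, and the numbers $\gamma_n=\sum_k\int\zeta^2\,d\mu_{nk}^\circ$ converge to some $\gamma$.
\end{enumerate}
The limit is then $\nu_\boxtimes^{b,L}$, where $L\in\cL_0$ is determined by $\sigma_L=\sigma$ and $L(\zeta^2)=\gamma$. It determines $(b,\sigma,\gamma)$ uniquely.
\end{thm}

\begin{proof}
Every polynomial on the sphere is a linear combination of $1,\zeta,\bar\zeta,\zeta^2,\bar\zeta^2$ and a function $\chi g$ with $g$ continuous. Generators vanish on $1,\zeta,\bar\zeta$. Hence $L_n$ converges if and only if $\sigma_n$ and $\gamma_n$ converge, and their limits determine the limit of $L_n$.

All paths supplied by Lemma \ref{lem:scheme}(1) have increments in $\cL_0$. By Lemma \ref{lem:commute}, the hypothesis of Lemma \ref{lem:scheme}(2) is satisfied. This proves that (2) implies (1), and identifies the limit.

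Assume (1). Theorem \ref{thm:Rdiag} below, whose proof is independent of this section, shows that $v_n$ is bounded. By \eqref{eq:mn}, $b_n$ converges in $\Cx$. Passing to a subsequence on which $L_n$ converges, we see that the limit of $\nu_n$ has the form $\nu_\boxtimes^{b,L}$. Lemma \ref{lem:scheme}(2) now gives (2).
\end{proof}

On $\mathbb R_+$ and on $\mathbb T$ the function $\chi$ becomes $(t-1)^2/(t^2+1)$ and $1-\Re t$, respectively. These are the weights in Theorems 3.3 and 4.3 of \cite{BW}. In both cases $\zeta^2=\pm\chi(2-\chi)$, so the condition on $\gamma_n$ is redundant. As in \cite{BW}, the measure $\sigma$ may charge $0$ and $\infty$.

We turn to the central limit theorem. Let $\beta_t$ be the law at time $t>0$ of free multiplicative Brownian motion. If $c_1,c_2,\dots$ are free standard circular operators, then the law of $\prod_{k\leq n}(1+\sqrt{t/n}\,c_k)$ converges to $\beta_t$ \cite[Section 1]{DHH}. For $x=1+\varepsilon c_1$, expansion in $\varepsilon$ gives
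\[
r=-\varepsilon\Re c_1+O(\varepsilon^2),\qquad d-1=i\varepsilon\Im c_1+O(\varepsilon^2),\qquad\tau(r)=O(\varepsilon^4),
\]
and $\tau(d)$ is real. Hence $b(x)=1+O(\varepsilon^4)$. Lemma \ref{lem:center} and Proposition \ref{prop:integral} give $\beta_t=\exp_\boxtimes tG$, where $G$ vanishes on $I^3$ and
\[
G(r^2)=G((\Im d)^2)=1/2,\qquad G(r\,\Im d)=0.
\]
These values determine $G$, since $1-\Re d$ and $r+l$ belong to $I^2$. In the next result the factors need not be normal, and their order is arbitrary.

\begin{cor}\label{cor:clt}
For any infinitesimal array in $\cM$, the following assertions are equivalent:
\begin{enumerate}
\item The sequence $\nu_n$ converges to $\beta_t$.
\item We have $b_n\to1$, the Lindeberg condition $L_n(r^4+|d-1|^4)\to0$ holds, and
\[
L_n(r^2)\to t/2,\qquad L_n((\Im d)^2)\to t/2,\qquad L_n(r\,\Im d)\to0.
\]
\end{enumerate}
\end{cor}

\begin{proof}
Let $L\in\cL$ and $q\in I$ satisfy $L((q^*q)^2)=0$. For $a\in I$, the Cauchy--Schwarz inequality gives $L(a^*q^*qa)=L(q^*qaa^*)=0$. Hence $L$ vanishes on $IqI$ and, by traciality, on $qI^2$. Also $L(l^4)=L(r^4)$ by Lemma \ref{lem:realize}, since $r$ and $-l$ have the same distribution for any operator. It follows that (2) is equivalent to $b_n\to1$ and $L_n\to tG$.

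Next, $L(r^4)=0$ implies $L\in\cL_0$. Indeed, the commutators of $r,l,d,d^*$ and the element $r+l$ are combinations of monomials of length two containing $r$ or $l$, because
\[
dd^*-d^*d=r^2-l^2,\qquad r+l=-(d-1)r-l(d-1).
\]
The functional $L$ annihilates these elements and their products with $I$.

Under either (1) or (2), $v_n$ is bounded and $b_n\to1$. Let $\mathbf L$ be a path given by Lemma \ref{lem:scheme}(1) along a subsequence. Under (2) we have $\mathbf L(1)(r^4)=0$. The same holds under (1), as we see by expanding the formula for $\log s$ in \eqref{eq:LK} in powers of $1-2\theta$ and comparing with $\beta_t$. By positivity, every increment of $\mathbf L$ annihilates $r^4$, and so belongs to $\cL_0$. Thus $\nu_n\to\exp_\boxtimes\mathbf L(1)$ along the subsequence. Proposition \ref{prop:inj} completes the proof.
\end{proof}

\section{Free Multiplicative Convolution of Arbitrary Laws}

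\begin{thm}\label{thm:main}
Let $\{\mu_{nk}\}\subset\cM$ be an infinitesimal array with identically distributed rows. For $b\in\Cx$ and $L\in\cL$, the following assertions are equivalent:
\begin{enumerate}
\item The sequence $\nu_n$ converges to $\nu_\boxtimes^{b,L}$.
\item We have $b_n\to b$, and $\sum_k\mu_{nk}^\circ(w)\to L(w)$ for every monomial $w$ of length at least two.
\end{enumerate}
The equivalence holds for every infinitesimal array if each row is first rearranged by a uniformly distributed random permutation, and convergence in \textup{(1)} is understood in probability.
\end{thm}

\begin{proof}
The first statement is a special case of the second. The condition on monomials in (2) means that $L_n\to L$. Suppose that $L_n\to L'$ along a subsequence, and take $k_n(t)=\lfloor tk_n\rfloor$. For a monomial $w$, put $a_{nk}=(\mu_{nk}^\circ-\delta_1)(w)$. After rearrangement, $L_n(t)(w)$ is the sum of a sample of the $a_{nk}$ drawn without replacement. Its mean tends to $tL'(w)$. By \eqref{eq:bound}, its variance is at most
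\[
\sum_k|a_{nk}|^2\leq M_w\,v_n\max_kv(\mu_{nk})\longrightarrow0.
\]
A diagonal argument produces sets of permutations, of probability tending to one, on which $L_n(t)\to tL'$ for all rational $t$. By \eqref{eq:bound}, this extends to all $t$. Proposition \ref{prop:integral} gives $\nu_n^\circ\to\exp_\boxtimes L'$ in probability. Since the quantities in \eqref{eq:mn} are not random, the proof of Lemma \ref{lem:scheme}(2) applies without change.
\end{proof}

The remaining limits are $R$-diagonal; they play the part of Haar measure in Theorem 4.4 of \cite{BW}. Let $\rho_n$ be the distribution of $x^*x$ when $x$ has law $\nu_n$. It is the usual free multiplicative convolution on $\mathbb R_+$ of $\delta_{|\lambda_n|^2}$ and the distributions of the $x_{nk}^*x_{nk}$. Its convergence is therefore decided by Theorem 3.3 of \cite{BW}.

\begin{thm}\label{thm:Rdiag}
For any infinitesimal array in $\cM$ and any probability measure $\rho$ on $\mathbb R_+$, the following assertions are equivalent:
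\begin{enumerate}
\item The sequence $\nu_n$ converges to the $R$-diagonal law for which $x^*x$ has distribution $\rho$.
\item The measures $\rho_n$ converge weakly to $\rho$, and $v_n\to+\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
That (1) implies (2) follows from Lemma \ref{lem:Rdiag} and \eqref{eq:mn}. Assume (2). Split each row into two consecutive parts, on each of which the sum of the $v(\mu_{nk})$ tends to infinity. Write accordingly $\nu_n=\delta_{b_n}\boxtimes\nu_n'\boxtimes\nu_n''$, with $\nu_n'$ and $\nu_n''$ centered. The functions $s_{\nu_n}$ converge pointwise, so $|b_n|$ has a positive limit. By monotonicity, $\log s_{\nu_n'}(\theta)$ and $\log s_{\nu_n''}(\theta)$ have the same sign, and their sum is bounded in $n$. Lemma \ref{lem:cont} shows that both sequences are relatively compact.

Fix $\theta$. Divide the first part of the row into consecutive blocks on which the sum of the $v(\mu_{nk})$ lies in $[1,2]$, and one remainder. The number of blocks tends to infinity. Choose one block from each row. By Lemmas \ref{lem:linear} and \ref{lem:cont}, the centered products over the chosen blocks form a relatively compact sequence. Its cluster points have $m(1/2)\leq e^{-1}$, so they are not scalars, and they satisfy $|m(\theta)|<1$. As the choice was arbitrary, there is $c<1$ such that all blocks have $|m(\theta)|\leq c$ for large $n$. Thus $m_{\nu_n'}(\theta)\to0$, and likewise $m_{\nu_n''}(\theta)\to0$.

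Every cluster point of $\nu_n$ is therefore a product of two laws with $m\equiv0$. By Lemma \ref{lem:Rdiag}, it is the $R$-diagonal law described in (1).
\end{proof}

\begin{cor}\label{cor:class}
\begin{enumerate}
\item The $\boxtimes$-infinitely divisible laws in $\cM$ are the laws $\nu_\boxtimes^{b,L}$, with $(b,L)\in\Cx\times\cL$ uniquely determined, and the $R$-diagonal laws for which $x^*x$ has a $\boxtimes$-infinitely divisible distribution on $\mathbb R_+$.
\item The limits in $\cM$ of products of infinitesimal arrays are these $R$-diagonal laws and the laws $\delta_b\boxtimes E(\mathbf L)$, where $\mathbf L$ is a path. For normal arrays, and in the setting of Theorem \ref{thm:main}, all limits are infinitely divisible.
\item The continuous $\boxtimes$-semigroups in $\cM$ starting at $\delta_1$ are exactly the families $\delta_{e^{\gamma t}}\boxtimes\exp_\boxtimes tL$, with $\gamma\in\mathbb C$ and $L\in\cL$.
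\end{enumerate}
\end{cor}

\begin{proof}
Suppose that $\nu_n$ converges. If $v_n$ is unbounded, Theorem \ref{thm:Rdiag} shows that the limit is $R$-diagonal. The corresponding measure $\rho$ is infinitely divisible by the Hin\v{c}in theorem on $\mathbb R_+$ \cite{BB}. If $v_n$ is bounded, then $b_n$ converges in $\Cx$, and the limit is $\delta_b\boxtimes E(\mathbf L)$ by Lemma \ref{lem:scheme}(1). In the settings of Theorems \ref{thm:normal} and \ref{thm:main}, a subsequence on which $L_n$ converges shows that this limit is some $\nu_\boxtimes^{b,L}$.

Conversely, each $E(\mathbf L)$ is a limit by \eqref{eq:prodint}. Given an infinitely divisible $\rho$, take a row consisting of $n$ positive operators whose squares are distributed as the $n$th root of $\rho$, followed by $n^2$ unitaries with distribution $(1-1/n)\delta_1+(1/n)\delta_{-1}$. Theorem \ref{thm:Rdiag} shows that the products converge to the $R$-diagonal law associated with $\rho$. This law is infinitely divisible, its roots being the $R$-diagonal laws associated with the roots of $\rho$. This proves (2), and also that the laws listed in (1) are infinitely divisible.

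Let now $\nu$ be infinitely divisible, with $n$th roots $\mu_n$. The distribution of $x^*x$ is then infinitely divisible. If $m_\nu\equiv0$, then $m_{\mu_2}\equiv0$, and $\nu$ is $R$-diagonal by Lemma \ref{lem:Rdiag}. Otherwise $m_\nu(\theta)\neq0$ for some $\theta$. Then $s_{\mu_n}(\theta)\to1$ and, after multiplication of $\mu_n$ by a constant of modulus one, $m_{\mu_n}(\theta)\to1$. By \eqref{eq:norms}, we have $\hat r_\theta\to0$ and $\hat d_\theta\to1$ in $L^2$. Hence the roots tend to $1$ in measure and form an infinitesimal array with identically distributed rows. The first paragraph shows that $\nu=\nu_\boxtimes^{b,L}$. Uniqueness is Proposition \ref{prop:inj}.

For a continuous semigroup $\nu(t)$, the function $m_{\nu(t)}(1/2)$ is continuous and multiplicative in $t$, so it has no zeros. By (1), $\nu(t)=\nu_\boxtimes^{b_t,L_t}$. Here $b_t=e^{\gamma t}$ by multiplicativity. Uniqueness gives $L_t=tL_1$ for rational $t$, and continuity gives (3).
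\end{proof}

For a general array in its given order, the criterion takes a functional form. Fix a time scale, and let $\nu_n^\circ(t)$ be the product of the first $k_n(t)$ centered laws in the $n$th row.

\begin{thm}\label{thm:functional}
For any infinitesimal array in $\cM$, the following assertions are equivalent:
\begin{enumerate}
\item For each $t\in[0,1]$, the sequence $\nu_n^\circ(t)$ converges to a law $\nu(t)$, and the function $t\mapsto m_{\nu(t)}(1/2)$ is continuous and has no zeros.
\item There is a path $\mathbf L$ such that $L_n(t)\to\mathbf L(t)$ for each $t\in[0,1]$.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{prop:integral}, applied on $[0,t]$, shows that (2) implies (1). Assume (1). Then $\|L_n(t)\|\to-\log m_{\nu(t)}(1/2)$, so every subsequence has a further subsequence along which $L_n(t)$ converges to a path $\mathbf L$. We must show that $\mathbf L$ is unique.

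Let $E_{t',t}$ be the law associated with the increments of $\mathbf L$ on $[t',t]$. Then $\nu(t)=\nu(t')\boxtimes E_{t',t}$, and $m_{\nu(t')}$ has no zeros by \eqref{eq:LK}. By Lemma \ref{lem:unique}(1), the family $\nu(\cdot)$ determines $E_{t',t}$. Finally, \eqref{eq:small} shows that $\mathbf L(t)$ is the limit of $\sum_j(E_{t_{j-1},t_j}-\delta_1)$ over partitions of $[0,t]$ with mesh tending to zero.
\end{proof}

We end by showing that Hin\v{c}in's theorem does not extend to all arrays. It follows that the hypothesis on the rows in Theorem \ref{thm:main} cannot simply be dropped.

\begin{prop}\label{prop:example}
There is an infinitesimal array of bounded invertible operators for which $b_n$ converges in $\Cx$, $L_n$ converges, and $\nu_n$ converges to a law that is not $\boxtimes$-infinitely divisible.
\end{prop}

\begin{proof}
For $x\in L^6$, let $X(x)$ list the numbers $\tau(q(x))-1$, where $q$ runs over the products of at most six factors $x$ and $x^*$. For free bounded $x,y$, the vector $X(xy)$ is a polynomial in $X(x)$ and $X(y)$. This formula and H\"older's inequality give $\|xy\|_6\leq C\|x\|_6\|y\|_6$, so the formula extends to $L^6$. Let $B$ be its bilinear part. By induction, for free $x_k$ with $\sum|X(x_k)|$ small,
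\begin{equation}\label{eq:second}
X(x_1\cdots x_N)=\sum_kX(x_k)+\sum_{j<k}B(X(x_j),X(x_k))+O\Bigl(\bigl(\textstyle\sum_k|X(x_k)|\bigr)^3\Bigr),
\end{equation}
uniformly in $N$.

Let $p$ be a projection of trace $h$, and let $w$ be a partial isometry, free from $p$, with $w^2=0$ and $\tau(w^*w)=h$. Put $a=1+w$ and $e=1-p$. Then $X(a)=h\alpha$ and $X(e)=h\beta$ for fixed vectors $\alpha,\beta$. Set $f(x)=x(x^*-1)^2$, and let $\varphi$ be a linear functional such that $\varphi(X(x))=\|f(x)\|_2^2$. Since $f(a)=f(e)=0$, we have $\varphi(\alpha)=\varphi(\beta)=0$. Direct multiplication gives
\[
f(ae)=-aew^*pa^*,\qquad f(ea)=ewp-e(aa^*-1)pw^*e.
\]
If $g,g'$ are polynomials in $w,w^*$ without constant term, freeness shows that $pgp$ and $gpg'$ are $O(h^{3/2})$ in $L^2$. Up to such errors, $f(ae)=-aw^*p$ and $f(ea)=wp$. The squared $L^2$ norms of these two operators are $2h^2$ and $h^2$. Therefore
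\begin{equation}\label{eq:B}
\varphi(B(\alpha,\beta))=2,\qquad\varphi(B(\beta,\alpha))=1.
\end{equation}

Fix a small $t>0$ and take $h=t/n$. Let the $n$th row consist of $n$ free copies of $e+p/n$, followed by $n$ free copies of $a$, and let $\lambda_n=1$. As in Lemma \ref{lem:center}, each factor has $b=1+O(1/n)$ and $v=O(1/n)$. Along a subsequence, then, $b_n$ and $L_n$ converge, and $\nu_n$ converges to the law of an operator $x_t$. The analogue of \eqref{eq:second} in degree eight shows that the products are bounded in $L^8$, uniformly for small $t$. Their moments of degree at most six therefore converge, and
\[
X(x_t)=t(\alpha+\beta)+t^2\bigl[\tfrac12B(\alpha,\alpha)+\tfrac12B(\beta,\beta)+B(\beta,\alpha)\bigr]+O(t^3).
\]

Fix an integer $N>\varphi(B(\alpha+\beta,\alpha+\beta))$. Suppose that, for a sequence of $t$ tending to zero, $x_t$ has the law of a product $y_1\cdots y_N$ of free copies of some $y=y(t)$. By \eqref{eq:s}, $1/s_x(\theta)\to\tau(x^*x)$ as $\theta\to0$, for every $x$. Hence $\|y\|_2^N=\|x_t\|_2<\infty$, and $\tau(y)^N=\tau(x_t)$. After multiplying $y$ by an $N$th root of unity, we get $y\to1$ in $L^2$ as $t\to0$. The conditional expectation of $y_1\cdots y_N$ onto the algebra of $y_1$ is $\tau(y)^{N-1}y_1$. Thus $y$ is bounded in $L^8$, and so $X(y)\to0$.

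Now \eqref{eq:second} gives first $X(y)=t(\alpha+\beta)/N+O(t^2)$, and then
\[
NX(y)=t(\alpha+\beta)+\frac{t^2}{2}\Bigl[B(\beta,\alpha)-B(\alpha,\beta)+\frac1NB(\alpha+\beta,\alpha+\beta)\Bigr]+O(t^3).
\]
Applying $\varphi$ and using \eqref{eq:B}, we find that $\|f(y)\|_2^2<0$ for small $t$, which is absurd. Hence the law of $x_t$ has no $N$th root when $t$ is small.
\end{proof}

\end{document}
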